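# Chasing Polyhedral Functions with Asymptotically Optimal Competitive Ratios

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online optimization with Euclidean switching costs when every hitting cost is $\alpha$-polyhedral, meaning that it grows at rate at least $\alpha$ away from its minimizer. For $\alpha<1$, the best known dimension-free competitive ratio is $2/\alpha$, with or without convexity, and the optimal ratio has been left open. For convex costs we determine it to within an additive $3$ for every $\alpha\le1$: it is $(2\alpha)^{-1/2}+O(1)$. For arbitrary costs we determine it to within a factor $1+o(1)$ as $\alpha\to0$. It is $c_*/\alpha$ for deterministic algorithms, where $c_*=1.174\ldots$, and $1/\alpha$ for randomized algorithms.

## 1. Introduction

This paper studies the competitive ratio of smoothed online optimization with *polyhedral* hitting costs. In each round a player sees a cost function on $\mathbb R^d$ and selects a point. It pays the function's value there, plus the distance from its previous point. The model describes systems that are expensive to reconfigure, such as geographically distributed data centers (Lin et al., 2012).

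For general convex costs the optimal ratio is linear in $d$ (Sellke, 2020; Christianson, 2026), so dimension-free guarantees need more structure. Chen et al. (2018) obtained the first such guarantee, $3+8/\alpha$, for convex $\alpha$-polyhedral costs. Lin et al. (2020) showed that following the minimizers achieves $1+2/\alpha$ even without convexity. Zhang et al. (2021) sharpened this to $\max\{1,2/\alpha\}$. That algorithm also serves as the robust baseline in learning-augmented work on this class (Rutten et al., 2023).

Optimal dimension-free bounds are now known for the other standard classes. These include strongly convex costs with squared movement (Goel et al., 2019), and well-conditioned and convex quadratic-growth costs (He et al., 2026). For polyhedral costs, Zhang et al. (2026) prove that following the minimizers is optimal among deterministic algorithms when $\alpha\ge1$. They also show that no greedy rule with a fixed weight improves on it, and they state the range $0<\alpha<1$ as open. Two questions remain: *Can any algorithm beat $2/\alpha$, and by how much? Do convexity and randomization change the answer?*

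**Contributions.** We answer both questions with the following bounds.

| Setting | Previous upper bound | Our lower bound (all $\alpha\le1$) | Our upper bound |
|---|---|---|---|
| Convex | $2/\alpha$ | $1/\sqrt{\alpha(2-\alpha)}$ | $1/\sqrt{\alpha(2-\alpha)}+3-\alpha$ |
| Arbitrary, deterministic | $2/\alpha$ | $c_*/\alpha$ | $(c_*+o(1))/\alpha$ |
| Arbitrary, randomized | $2/\alpha$ | $1/\alpha$ | $(1+o(1))/\alpha$ |

The $o(1)$ terms vanish as $\alpha\to0$, uniformly in the dimension and the horizon. We do not determine the exact ratios at a fixed $\alpha<1$. The convex algorithm (Section 3) is memoryless and solves two convex programs per round. The non-convex algorithms (Section 4) are not claimed to be efficient.

## 2. Problem Formulation and Preliminaries

**Chasing polyhedral functions.** The player starts at $x_0\in\mathbb R^d$. In round $t$ it observes $f_t:\mathbb R^d\to[0,\infty]$, chooses $x_t$, and pays $f_t(x_t)+\|x_t-x_{t-1}\|$. The norm is Euclidean unless stated otherwise, and the horizon $T$ is unknown. Infinite values encode constraints.

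**Assumptions.** A parameter $\alpha\in(0,1]$ is known. Each $f_t$ has a minimizer $v_t$, of finite value, with
$$f_t(x)\ge f_t(v_t)+\alpha\|x-v_t\|\qquad\text{for all }x.$$
Convex costs are taken to be lower semicontinuous. We normalize $f_t(v_t)=0$, since adding a nonnegative constant to $f_t$ preserves any competitive guarantee.

**Competitive analysis.** An algorithm is $C$-competitive if, on every input, its cost is at most $C$ times the cost of every path $y_0=x_0,y_1,\dots,y_T$. Randomized algorithms are evaluated in expectation against an oblivious adversary.

We write $\mathsf{Det}(\alpha)$ and $\mathsf{Rand}(\alpha)$ for the supremum over $d$ of the optimal deterministic and randomized ratios. We write $\mathsf{Cvx}(\alpha)$ for the deterministic quantity restricted to convex costs. Throughout,
$$\sigma=\sqrt{\alpha(2-\alpha)},\qquad s(h)=\sqrt{1+h^2}.$$

## 3. Competitive Algorithms for Convex Costs

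**Challenges.** Suppose the offline player is at distance $r$ from the online player. A projection of length $\delta$ may reduce this distance by only about $\delta^2/2r$. Moving an $\alpha$ fraction of the way to $v_t$ reduces it by about $\alpha r$, up to the offline hitting cost. The sum of the two gains is at least $\sqrt{2\alpha}\,\delta$ for every $r$, which suggests the ratio $(2\alpha)^{-1/2}$.

Following a descent step by a move toward the minimizer is due to Goel et al. (2019). He et al. (2026) use it for well-conditioned costs. To reach the optimal constant, we also need to pay for hitting and switching costs together without losing a factor. We achieve this by truncating $f_t$ and using the greedy one-step cost as the proximal step size.

**Algorithm description.**

> **Algorithm 1.** In round $t$:
> 1. Set $\tilde f=\max\{f_t-\alpha\|x_{t-1}-v_t\|,\,0\}$.
> 2. Set $\tau=\min_x\{\tilde f(x)+\|x-x_{t-1}\|\}$.
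> 3. Set $p=\arg\min_x\{2\tau\tilde f(x)+\|x-x_{t-1}\|^2\}$, or $p=x_{t-1}$ if $\tau=0$.
> 4. Play $x_t=(1-\alpha)p+\alpha v_t$.

**Theorem 3.1.** *Algorithm 1 is $(1/\sigma+3-\alpha)$-competitive for convex $\alpha$-polyhedral costs.*

**On the tightness of the ratio.** The matching lower bound places geometrically decreasing scales on the hypercube construction of Friedman and Linial (1993). Argue et al. (2020) adapt the same construction to well-conditioned costs.

**Theorem 3.2.** *In $\mathbb R^d$, every algorithm, even a randomized one, has ratio at least $(1-(1-\alpha)^d)/\sigma$ on convex $\alpha$-polyhedral costs. Consequently,*
$$1/\sigma\le\mathsf{Cvx}(\alpha)\le1/\sigma+3-\alpha.$$

At $\alpha=0.01$, for example, the optimal ratio lies between $7.08$ and $10.08$, while the previous guarantee was $200$. Both proofs appear in Appendix A.

## 4. Competitive Algorithms for Non-convex Costs

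**A baseline.** For any offline path,
$$\|v_t-v_{t-1}\|\le\|v_t-y_t\|+\|y_t-y_{t-1}\|+\|y_{t-1}-v_{t-1}\|.$$
Since $\|v_t-y_t\|\le f_t(y_t)/\alpha$, following the minimizers is $2/\alpha$-competitive in every norm. Our task is to lower the coefficient $2$ on $\sum_t\|v_t-y_t\|$.

**The critical constant.** Suppose that the only cheap points are $v_t$ and a collection of orthonormal vectors. When the player lands on such a vector $e$, the adversary makes $e$ expensive. It then presents the minimizers $-h_1e,\ h_2e,\ -h_3e,\dots$

A player who follows $n$ minimizers and then jumps to another vector of the collection moves a distance
$$P_n(h)=\sum_{j=1}^n(h_{j-1}+h_j)+s(h_n),\qquad h_0=1.$$
Each surviving vector is at distance $s(h_j)$ from the $j$th minimizer. The adversary can make every choice of $n$ equally bad.

**Lemma 4.1.** *There are $c_*\in(1.17,1.18)$, $h_1^*\in[0.66,0.68]$, and $h_j^*\in[0.69,0.775]$ for $j\ge2$, such that*
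$$P_n(h^*)=c_*\sum_{j=1}^{n+1}s(h_j^*)\qquad\text{for all }n\ge0.\tag{1}$$

The theorems below imply that $c_*$ is unique. Numerically $c_*=1.174\ldots$, but the proofs use only the stated enclosures.

**Algorithm description.** After localizing and rescaling (Appendix B.3), the problem becomes the following game. Let $B$ be the closed unit ball.

**Definition 4.2 (Set game).** *The player starts anywhere in $3B$. In round $t$ it sees a possibly empty set $S_t\subseteq B$ and a point $v_t\in3B$. It chooses $x_t\in S_t\cup\{v_t\}$ and pays its movement, which is at most $6$.*

The goal is to move little more than $c\sum_t\|v_t-y\|$ for every $y\in\bigcap_tS_t$. We cover the possible points $y$ by a family of balls whose size does not depend on $d$. A *ball* $b$ is always closed, with center $u_b\in2B$ and radius $r_b\in(0,1]$. Its proxy for the distance from $x$ to $y$ is
$$\psi_b(x)=\sqrt{r_b^2+\|x-u_b\|^2}.$$

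Exponential weights select a distribution $\mu$ on the family. This gives a budget $g(v)=\mathbb E_{b\sim\mu}\psi_b(v)$ that can be computed online. The deterministic player follows the points $v_t$ until a jump into $S_t$ fits this budget.

> **Algorithm 2.** The inputs are $\mu$, $c$, a tolerance $\epsilon$, and a reserve function $\Phi$ defined in (8). Play proceeds in cycles, each starting from a pair $(x,b)$ with $x\in b$. Number the rounds of a cycle $1,2,\dots$ and put $v_0=x$.
>
> In round $n+1$, look for $b'\in\operatorname{supp}\mu$ and $x'\in S_{n+1}\cap b'$ such that
> $$\sum_{j=1}^n\|v_j-v_{j-1}\|+\|x'-v_n\|+\Phi(x',b')\le\Phi(x,b)+c\sum_{j=1}^{n+1}g(v_j)+2\epsilon.\tag{2}$$
> If they exist, play $x'$ and start a new cycle from $(x',b')$. Otherwise play $v_{n+1}$.

Test (2) has the form of the consistency constraint of Lechowicz et al. (2024): the cost so far, plus a reserve for future cost, must stay within a budget. The main work is to show that for every $c>c_*$ and every $\mu$, a suitable reserve makes the test succeed within a bounded number of rounds.

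**Theorem 4.3.** *As $\alpha\to0$, $\mathsf{Det}(\alpha)\le(c_*+o(1))/\alpha$ and $\mathsf{Rand}(\alpha)\le(1+o(1))/\alpha$.*

**On the tightness of the ratios.** The lower bounds remove the player's current state, as in the classical bounds for task systems (Borodin et al., 1992).

**Theorem 4.4.** *For every $\alpha\in(0,1]$, $\mathsf{Det}(\alpha)\ge c_*/\alpha$ and $\mathsf{Rand}(\alpha)\ge1/\alpha$.*

The deterministic improvement does not extend to arbitrary norms.

**Proposition 4.5.** *If both growth and movement are measured in $\ell_\infty$, the optimal dimension-free deterministic ratio is exactly $2/\alpha$ for every $\alpha\in(0,1]$.*

All proofs for this section appear in Appendix B.

## 5. Conclusion

Following the minimizers is suboptimal in Euclidean space when $\alpha$ is small. It loses an unbounded factor on convex costs. On arbitrary costs it loses a factor tending to $2/c_*$ against deterministic algorithms, and to $2$ against randomized ones. It remains open (i) what the exact ratios are at a fixed $\alpha<1$, and (ii) whether a practical algorithm attains $c_*$.

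# Appendix

## A. Proofs for Section 3 (Convex Costs)

### A.1 Proof of Theorem 3.1

Fix a round, and write $x=x_{t-1}$, $x'=x_t$, $f=f_t$ and $v=v_t$. We first analyze the proximal step.

**Lemma A.1.** *There is $\Gamma\ge\|p-x\|+\tilde f(p)$ such that, whenever $\tilde f(y)<\infty$,*
$$\|y-p\|^2+(\Gamma-\tilde f(y))^2\le\|y-x\|^2+\tilde f(y)^2.$$

*Proof.* If $\tau=0$, then $\tilde f(x)=0$ and $\Gamma=0$ works. Otherwise put $\delta=\|p-x\|$, $h=\tilde f(p)$ and $\Gamma=\sqrt{\delta^2+2\tau h}$. Strong convexity of the objective defining $p$ gives
$$\Gamma^2+\|y-p\|^2\le\|y-x\|^2+2\tau\tilde f(y).\tag{3}$$

Apply (3) to a point $y$ attaining $\tau$, and let $r=\|y-x\|\le\tau$. Since $\tilde f(y)=\tau-r$ and $\|y-p\|\ge|r-\delta|$, we get
$$\tau h\le(\tau-\delta)(\tau+\delta-r).$$
The right side would be negative if $\delta>\tau$. Hence $\delta\le\tau$ and $h\le2(\tau-\delta)$. It follows that
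$$(\delta+h)^2=\delta^2+h(2\delta+h)\le\Gamma^2.$$

Finally, $\tau\le\delta+h\le\Gamma$ by the definition of $\tau$. Replace $\tau$ by $\Gamma$ in (3) and complete the square. ∎

Let $\lambda=1+1/\sigma$, $C=\lambda+2-\alpha$ and $m=(1-\alpha)\sqrt{1+\lambda^2}$. Since $(1-\alpha)^2=1-\sigma^2$,
$$(\lambda-\sigma^2)^2-m^2=\sigma^2(\lambda-1)^2+\sigma^4-1=\sigma^4,$$
so $m+\sigma^2\le\lambda$. We claim that for every $y$,
$$Q:=f(x')+\|x'-x\|+\lambda\|y-x'\|\le\lambda\|y-x\|+Cf(y).\tag{4}$$

We may assume $f(y)<\infty$. Put
$$D=\|y-x\|,\quad F=f(y),\quad\tilde F=\tilde f(y),\quad\omega=\alpha\|x-v\|,\quad F_0=\alpha\|y-v\|.$$
Then $F_0\le F$ and $|F_0-\omega|\le\alpha D$.

Convexity and $f(p)\le\tilde f(p)+\omega$ give the first line below. Lemma A.1 and Cauchy–Schwarz give the second:
$$\begin{aligned}Q&\le(1-\alpha)(\Gamma+\lambda\|y-p\|)+(2-\alpha)\omega+\lambda F_0\\&\le(1-\alpha)\tilde F+m\sqrt{D^2+\tilde F^2}+(2-\alpha)\omega+\lambda F_0.\end{aligned}$$

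**Case 1: $F\le\omega$.** Here $\tilde F=0$ and $\omega\le\alpha D+F$. Thus $Q\le(m+\sigma^2)D+CF$, which gives (4).

**Case 2: $F>\omega$.** Here $F=\omega+\tilde F$ and $F_0\le\omega+\min\{\tilde F,\alpha D\}$. We use
$$\sqrt{D^2+\tilde F^2}+\min\{\tilde F,\alpha D\}\le D+(1+\alpha/2)\tilde F.$$
For $\tilde F\le\alpha D$, this follows from $D^2+\tilde F^2\le(D+\alpha\tilde F/2)^2$. For larger $\tilde F$, the left side grows with slope at most $1$. As $m\le\lambda$, we obtain
$$Q\le\lambda D+C\omega+(1-\alpha+\lambda+\lambda\alpha/2)\tilde F.$$
Since $\lambda\alpha=\alpha+\alpha/\sigma\le2$, the last coefficient is at most $C$. This proves (4).

Apply (4) with $y=y_t$, and use $\|y_t-x_{t-1}\|\le\|y_t-y_{t-1}\|+\|y_{t-1}-x_{t-1}\|$. On summing over $t$, the terms $\lambda\|y_t-x_t\|$ telescope. Since $\lambda\le C$, the algorithm is $C$-competitive. ∎

### A.2 Proof of Theorem 3.2

Let $x_0=v_0=0$ and $T=d$, and draw independent uniform signs $\chi_t$. Define
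$$v_t=v_{t-1}+\chi_t\sigma(1-\alpha)^{t-1}e_t,\qquad f_t(x)=\alpha\|x-v_t\|+|\langle x-v_t,e_t\rangle|.$$

The player pays at least $|\langle x_{t-1}-v_t,e_t\rangle|$ in round $t$. As $\chi_t$ is independent of $x_{t-1}$, this has expectation at least $\sigma(1-\alpha)^{t-1}$. The expected total is therefore at least $\sigma(1-(1-\alpha)^d)/\alpha$.

On the other hand, $\|v_d-v_t\|\le(1-\alpha)^t$ for $0\le t\le d$. Moving to $v_d$ and staying there costs at most $1+\alpha\sum_{t\ge1}(1-\alpha)^t=2-\alpha$. Dividing, and using $\alpha(2-\alpha)=\sigma^2$, proves the bound. ∎

## B. Proofs for Section 4 (Non-convex Costs)

### B.1 Proof of Lemma 4.1

Let $J(\xi)=(\xi+1/\xi)/2$ and $\xi_0=1+\sqrt2$. For $c\in[1.17,1.18]$, consider the equations
$$\xi_n=1/\xi_{n-1}+cJ(\xi_{n+1}),\qquad n\ge1,\tag{5}$$
on the box $\xi_1\in[1.83,2.04]$, $\xi_n\in[1.91,2.04]$ for $n\ge2$.

On this box $cJ(\xi_{n+1})\in[1.423,1.493]$. Also $1/\xi_0=\sqrt2-1$, and $1/\xi_{n-1}\in[0.490,0.547]$ for $n\ge2$. So the right side of (5) maps the box to itself. Its Lipschitz constant in the supremum norm is at most $1.83^{-2}+0.59<0.9$. Hence (5) has a unique solution in the box, and this solution is continuous in $c$.

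We compare $cJ(\xi_1)$ with $\sqrt2$ at the two endpoints, using (5) for $n=1,2$.

- If $c=1.17$ and $cJ(\xi_1)\ge\sqrt2$, then $\xi_1>1.887$, $\xi_2>2.02$ and $J(\xi_3)>1.27>J(2.04)$, which is impossible.
- If $c=1.18$ and $cJ(\xi_1)\le\sqrt2$, then $\xi_1<1.86$, $\xi_2<1.94$ and $J(\xi_3)<1.19<J(1.91)$, which is impossible.

So some $c_*\in(1.17,1.18)$ has $c_*J(\xi_1)=\sqrt2$.

Put $h_n^*=(\xi_n-1/\xi_n)/2$, so that $s(h_n^*)=J(\xi_n)$. Then (1) holds for $n=0$. For $n\ge1$ it follows by induction from
$$P_n(h^*)-P_{n-1}(h^*)=\xi_n-1/\xi_{n-1}=c_*s(h_{n+1}^*).$$
The enclosures follow from the box and from $s(h_1^*)=\sqrt2/c_*$. ∎

### B.2 Analysis of the set game

We treat two settings together. Either $c\in(c_*,2]$ and the player is deterministic, or $c=1$, the player is randomized, and costs are expectations. No constant below depends on $d$.

The first lemma concerns only the deterministic setting. For $\theta\in(0,1]$, put $P_0^\theta=\sqrt2\,\theta$ and $P_n^\theta=P_n$ for $n\ge1$. Define
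$$\Delta_n^c(h)=P_n^\theta(h)-c\sum_{j=1}^{n+1}s(\theta h_j).$$

**Lemma B.1.** *Let $c>c_*$ and $n_0=\lceil1/(c-c_*)\rceil$. For every $\theta\in(0,1]$ there is a probability vector $(\pi_0,\dots,\pi_{n_0})$ such that $\sum_n\pi_n\Delta_n^c(h)\le0$ for all $h\ge0$.*

*Proof.* Use the variables $G_j=s(\theta h_j)\in[1,\infty)$. Both $h_j=\theta^{-1}\sqrt{G_j^2-1}$ and $s(h_j)=\theta^{-1}\sqrt{G_j^2-1+\theta^2}$ are concave in $G_j$. So each $\Delta_n^c$ is concave in $G$.

If finitely many concave functions on a convex set are nowhere simultaneously positive, then some convex combination of them is everywhere nonpositive (Fan et al., 1957). It therefore suffices to assume that $\Delta_n^c(h)>0$ for all $n\le n_0$ and derive a contradiction.

The case $n=0$ gives $\sqrt2\theta>1.17$, so $\delta:=1-\theta<0.173$. Set
$$\hat h_j=h_j^*-\beta_j\delta,\qquad\beta_1=1.45,\quad\beta_2=0.18,\quad\beta_j=0.5\ \ (j\ge3).$$
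Every $\hat h_j$ is at least $0.4$. We claim that
$$\Delta_n^{c_*}(\hat h)\le0\qquad\text{for all }n\ge0.\tag{6}$$

To prove this, we compare the decreases of the two sides of (1). By convexity of $s$,
$$c_*\big(s(h_j^*)-s(\theta\hat h_j)\big)\le c_*s'(h_j^*)(h_j^*+\beta_j)\delta.$$
Here $c_*s'(h_1^*)=\sqrt2h_1^*/(1+h_1^{*2})\le0.66$, and $c_*s'(h_j^*)\le0.723$ for $j\ge2$. The bound is thus at most $1.41\delta$ for $j=1$, $0.70\delta$ for $j=2$, and $0.93\delta$ for $j\ge3$.

A chord of $s$ with endpoints at least $0.4$ and $0.66$ has slope at least $0.46$. For $n\ge1$, this gives
$$P_n(h^*)-P_n(\hat h)\ge\Big(2\sum_{j<n}\beta_j+1.46\beta_n\Big)\delta.$$
In units of $\delta$, the decreases are as follows.

| $n$ | $0$ | $1$ | $2$ | $\ge3$ |
|---|---|---|---|---|
| Left side of (1), at least | $\sqrt2$ | $2.117$ | $3.16$ | $3.99+(n-3)$ |
| Right side of (1), at most | $1.41$ | $2.11$ | $3.04$ | $3.97+0.93(n-3)$ |

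This proves (6).

The function $\Delta_n^{c_*}$ is decreasing in $h_{n+1}$. It is nondecreasing in $h_1,\dots,h_n$, because $\theta s'(\theta h_j)\le s'(h_j)\le1$ and $c_*<2$. Since $\Delta_n^{c_*}(h)>0\ge\Delta_n^{c_*}(\hat h)$ for $n\le n_0$, induction gives $h_j\le\hat h_j$ for $j\le n_0+1$. Consequently,
$$\Delta_{n_0}^{c_*}(h)\le c_*\big(s(\theta\hat h_{n_0+1})-1\big)<1.$$
Then $\Delta_{n_0}^c(h)<1-(c-c_*)(n_0+1)<0$, a contradiction. ∎

Fix $\epsilon\in(0,1)$. Call a ball $b$ *usable* in round $t$ if $u_b$ is at distance less than $\epsilon$ from $\operatorname{conv}(S_t\cap b)$. In that case there is a finitely supported random point $Y_b\in S_t\cap b$ with $\|\mathbb EY_b-u_b\|<\epsilon$. Expanding around $u_b$ gives $\mathbb E\|Y_b-x\|^2\le\psi_b(x)^2+2\epsilon\psi_b(x)$. Hence
$$\mathbb E\|Y_b-x\|\le\psi_b(x)+\epsilon\qquad\text{for all }x.\tag{7}$$

**Lemma B.2.** *Let $\mu$ be a distribution on finitely many balls, and let $g=\mathbb E_\mu\psi_b$. There is a strategy that, for every $n$, moves at most*
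$$c\sum_{t\le n}g(v_t)+2\epsilon n+K_0$$
*in the first $n$ rounds, provided all these balls are usable in those rounds. The constant $K_0$ depends only on $c$.*

*Proof.* **Randomized player.** Choose a uniformly random parity. Play $v_t$ in rounds of that parity, and $Y_b$ with $b\sim\mu$ in the others. By (7), the move in round $t\ge2$ has expected length at most $\frac12(g(v_{t-1})+g(v_t))+\epsilon$. The bound follows with $K_0=6$.

**Deterministic player.** We first reduce the geometry of $\mu$ to one parameter. Let $z$ minimize $g$, and put
$$\rho_b=\psi_b(z),\qquad\rho=g(z),\qquad\theta=\mathbb E_\mu[r_b/\rho_b],\qquad\zeta_b=(u_b-z)/\rho_b.$$
Then $\mathbb E_\mu\zeta_b=0$ and $\|\zeta_b\|^2=1-r_b^2/\rho_b^2$. For $w=v-z$,
$$\begin{aligned}\psi_b(v)^2&=(\rho_b-\langle\zeta_b,w\rangle)^2+\|w\|^2-\langle\zeta_b,w\rangle^2\\&\ge(\rho_b-\langle\zeta_b,w\rangle)^2+(r_b\|w\|/\rho_b)^2.\end{aligned}$$
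Jensen's inequality for the norm on $\mathbb R^2$ now yields
$$g(v)\ge\rho\,s(\theta\|v-z\|/\rho).\tag{a}$$

Let $\nu_b=\mu_b/(Z\rho_b)$, where $Z=\mathbb E_\mu[1/\rho_b]\ge1/\rho$. These are the weights of Weiszfeld (1937) for a geometric median. They satisfy
$$\mathbb E_\nu u_b=z,\qquad\mathbb E_\nu\rho_b^2=\rho/Z\le\rho^2,\qquad\mathbb E_\nu r_b=\theta/Z\le\theta\rho.\tag{b}$$
In particular $\mathbb E_\nu\psi_b(v)^2\le\rho^2+\|v-z\|^2$, so
$$\mathbb E_\nu\psi_b(v)\le\rho\,s(\|v-z\|/\rho).\tag{c}$$

Take $\pi$ from Lemma B.1. If $\pi_0=1$, then $\sqrt2\theta\le c$. In that case the player stays in a ball of smallest radius $r\le\theta\rho$, always choosing a point at least as close as the average in (7). Every move after the first costs at most $\sqrt2r+\epsilon\le cg(v_t)+\epsilon$, as required.

Otherwise let $q=1-\pi_0>0$, and define
$$V_b=\rho_b+\sqrt2\,\pi_0r_b/q,\qquad\Phi(x,b)=V_b+q(\|x-z\|-\rho_b).\tag{8}$$
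In the first round, play a point of $S_1\cap b$ for a ball $b$ minimizing $V_b$. Then run Algorithm 2.

We claim that every cycle ends within $n_0+1$ rounds. Suppose a cycle starting from $(x,b)$ does not, and put $h_j=\|v_j-z\|/\rho$ for $j\ge1$. By (7), $\mathbb E\Phi(Y_{b'},b')\le V_{b'}+\epsilon$ for each $b'$.

Average the failure of (2) at $n=0$ over $x'=Y_b$, with $b'=b$. Since $x\in b$, we have $\psi_b(x)\le\sqrt2r_b$, and so
$$\sqrt2r_b+V_b>\Phi(x,b)+cg(v_1).$$
For $1\le n\le n_0$, average over $b'\sim\nu$ and $x'=Y_{b'}$. The triangle inequality through $z$, together with (c), gives
$$\|x-z\|+\rho(P_n(h)-1)+\mathbb E_\nu V_{b'}>\Phi(x,b)+c\sum_{j=1}^{n+1}g(v_j).$$

Combine these inequalities with weights $\pi_n$. By (8) and (b),
$$\pi_0(\sqrt2r_b+V_b)+q\|x-z\|=\Phi(x,b),\qquad q\,\mathbb E_\nu V_{b'}\le q\rho+\sqrt2\pi_0\theta\rho.$$
With (a), the combination gives $\rho\sum_n\pi_n\Delta_n^c(h)>0$. This contradicts Lemma B.1 and proves the claim.

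Now sum (2) over the completed cycles. We have $|\Phi(x,b)-V_b|\le5$ for $x\in B$, and the first ball minimizes $V_b$. So the reserves contribute at most $10$. The first round and an unfinished cycle together cost at most $6(n_0+1)$. ∎

**Lemma B.3.** *For every $K\ge2$ there is $\ell$ with the following property. Given at most $K$ balls, a strategy for $\ell$ rounds moves at most $c\sum_t\psi_b(v_t)+3\epsilon\ell$, for every given ball $b$ that is usable in all $\ell$ rounds.*

*Proof.* Let $\ell=k^2$, and split the rounds into $k$ stages of length $k$. The loss of $b$ in a stage is $\sum\psi_b(v_t)\in[0,6k]$.

At the start of each stage, let $\mu$ be the exponential-weights distribution (Freund and Schapire, 1997) on the balls that have always been usable. Run the strategy of Lemma B.2. If one of these balls becomes unusable, play $v_t$ for the rest of the stage. Do the same if no ball remains.

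With learning rate $\beta$, Hoeffding's lemma shows that a stage lowers the logarithm of the total weight by at least $\beta\,\mathbb E_\mu[\text{loss}]-\beta^2(6k)^2/8$. Deleting balls lowers it further. Tuning $\beta$ therefore gives regret at most $6k\sqrt{k\ln K}$ against every surviving ball.

At most $K$ stages are interrupted. The movement thus exceeds $c\sum_t\psi_b(v_t)$ by at most
$$2\epsilon\ell+kK_0+12k\sqrt{k\ln K}+6kK,$$
which is at most $3\epsilon\ell$ for large $k$. ∎

We next build the family of balls. The progress measure is the squared radius, as in core-set constructions for enclosing balls (Bădoiu and Clarkson, 2003).

**Lemma B.4.** *For every $\eta\in(0,1)$ there are $N$ and a strategy for $N$ rounds that moves at most $c\sum_t\|v_t-y\|+\eta N$, for every $y\in\bigcap_{t\le N}S_t$.*

*Proof.* Choose $\epsilon\le\eta/17$ such that $\epsilon^{-4}$ is not an integer. Put
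$$\kappa=\epsilon^2,\qquad k_0=\lceil\kappa^{-2}\rceil,\qquad m=\lceil\epsilon^{-5}\rceil,\qquad K=(2k_0+3)^m.$$
Take $\ell$ from Lemma B.3, and split $N=m\ell$ rounds into $m$ windows. In each window, run Lemma B.3 on the current family, which is initially $\{B\}$.

After a window, keep all balls. For each ball $b$ with center $u$ and radius $r>\kappa$, add *children* of radius $\sqrt{r^2-\kappa^2}$. Their centers are $u$ and the points $u+\kappa w$, where $w$ ranges over the following unit vectors:

1. Both signs of the top $\min\{k_0,d\}$ orthonormal eigenvectors of $M=\ell^{-1}\sum_t(v_t-u)(v_t-u)^\top$, with the sum taken over the window.
2. If $b$ was unusable in some round of the window with $S_t\cap b\ne\emptyset$, a vector satisfying $\langle x-u,w\rangle\ge\epsilon$ on $S_t\cap b$ for one such round. It exists by separation.

Discard children centered outside $2B$, since they miss $B$. The family never exceeds $K$ balls. No radius equals $\kappa$, because $\kappa^{-2}$ is not an integer.

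Fix $y\in\bigcap_tS_t$, a window, and a ball $b\ni y$ in the current family. If $\langle y-u,w\rangle\ge\kappa$ for one of the listed vectors, then $r>\kappa$ and $\|y-u-\kappa w\|^2\le r^2-\kappa^2$. So a child contains $y$. The same holds if $\|y-u\|^2\le r^2-\kappa^2$.

Suppose instead that no child contains $y$. Then $b$ was usable throughout the window, and $r^2-\|y-u\|^2<\kappa^2$. Moreover, $y-u$ has a component smaller than $\kappa$ along each top eigenvector. Since $\operatorname{tr}M\le25$ and $\|y-u\|\le1$,
$$\langle y-u,M(y-u)\rangle\le25\kappa^2+25/k_0\le50\kappa^2.$$
We also have
$$\psi_b(v_t)^2-\|v_t-y\|^2=r^2-\|y-u\|^2+2\langle v_t-u,y-u\rangle.$$
By Jensen's inequality, the window average of $\psi_b(v_t)-\|v_t-y\|$ is therefore at most $(\kappa^2+2\sqrt{50}\,\kappa)^{1/2}\le4\epsilon$. By Lemma B.3, the movement in this window is at most $c\sum_t\|v_t-y\|+11\epsilon\ell$.

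Now track a ball containing $y$. Start from $B$, and pass to a child whenever one contains $y$. This happens in at most $\kappa^{-2}\le\epsilon m$ windows, which cost at most $6\epsilon N$ in total. All other windows obey the bound above, so the total excess is at most $17\epsilon N$. ∎

### B.3 Proof of Theorem 4.3

Keep $c$ as in Appendix B.2. Fix $\gamma\in(0,1)$, and put $\eta=\gamma^2$ and $L=\lceil1/\alpha\rceil$. We first pass from the set game to a bounded part of the original problem.

**Lemma B.5.** *Let $\alpha$ be small enough in terms of $c$ and $\eta$. Given $a\in\mathbb R^d$ and $R>0$, there is a strategy for at most $L$ rounds with the following guarantee. For every path $(y_t)$ from $a$ of cost at most $R$, the strategy costs at most*
$$c\sum_t\|v_t-y_t\|+7\eta LR.$$
*This includes leaving $a$ at the start and returning to $a$ at the end.*

*Proof.* Translate and rescale distances and costs so that $a=0$ and $R=1$. Then every $y_t$ lies in $B$. Define
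$$S_t=\{x\in B:\ \text{some }x'\in B\text{ has }\|x-x'\|\le\eta\text{ and }f_t(x')\le\eta\}.$$

Let $v_t'=v_t$ if $\|v_t\|\le3$. Otherwise choose $v_t'\in B$ with $f_t(v_t')\le\inf_Bf_t+\eta$. In both cases,
$$\|v_t'-y_t\|\le\|v_t-y_t\|,\qquad f_t(v_t')\le f_t(y_t)+\eta.$$

Run Lemma B.4 on $(S_t,v_t')$ in consecutive segments of $N$ rounds. When it selects $x\in S_t$, play a corresponding $x'$, and otherwise play $v_t'$. The additional movement, the hitting costs and the final return add at most $3\eta L+4$.

Consider a complete segment on which the path costs at most $\eta$. Its first position $y$ in the segment lies in every $S_t$ of the segment, and is within $\eta$ of every $y_t$ there. The set-game movement on this segment is thus at most $c\sum_t\|v_t-y_t\|+3\eta N$.

There are at most $1+1/\eta$ other segments. The total excess is at most $6\eta L+6N(1+1/\eta)+4$, which is at most $7\eta L$ for small $\alpha$. ∎

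**The algorithm.** Divide time into blocks of $L$ rounds. The first block has anchor $a_1=x_0$, and $a_{i+1}$ is the mean of the minimizers in block $i$. These anchors play the role of the synchronization points of Lin et al. (2020).

Within block $i$, let $w_t$ be the infimum cost of serving its rounds up to $t$ from $a_i$. This is nondecreasing in $t$, and $w_t\ge\alpha\|v_t-a_i\|$. While $w_t=0$, play $a_i=v_t$. The rounds with $w_t\in[2^{j-1},2^j)$ form phase $j\in\mathbb Z$. In that phase, run Lemma B.5 with anchor $a_i$ and radius $R_j=2^j/\gamma$.

Blocks, phases, ball families and the distributions $\mu$ depend only on the input. Expected costs can therefore be added in the randomized setting.

**Anchors.** Fix an offline path. Let $O_i$ be its cost in block $i$, with $O_0=0$, and let $y^{(i)}$ be its last position in that block. For a complete block, $L\alpha\ge1$ gives
$$\|a_{i+1}-y^{(i)}\|\le\frac1L\sum_t\big(\|v_t-y_t\|+\|y_t-y^{(i)}\|\big)\le O_i.$$
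So the offline path, started from $a_i$, serves block $i$ at cost at most $W_i:=O_{i-1}+O_i$. It follows that $w_t\le W_i$ and $\|a_{i+1}-a_i\|\le2W_i$.

**Phases.** By the triangle inequality, restricting a path from $a_i$ to a phase does not increase its cost from $a_i$. There are two cases.

- If $R_j\ge W_i$, apply Lemma B.5 to the offline path. The main terms of these phases sum to at most $cO_i/\alpha$.
- If $R_j<W_i$, apply it to a path of cost below $2^j$, which exists by the definition of the phase. The main term is at most $c2^j/\alpha$. Since $2^j<\gamma W_i$, these terms sum to at most $4\gamma W_i/\alpha$.

Every nonempty phase has $2^{j-1}\le W_i$, so $\sum_jR_j\le4W_i/\gamma$. As $L\le2/\alpha$, the error terms $7\eta LR_j$ sum to at most $56\gamma W_i/\alpha$.

Sum over the blocks, add the moves between anchors, and use $\sum_iW_i\le2\sum_iO_i$. For all small enough $\alpha$, the competitive ratio is at most
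$$\frac{c+120\gamma}{\alpha}+4.$$
Since $\gamma>0$ is arbitrary, and so is $c\in(c_*,2]$ in the deterministic setting, the theorem follows. ∎

### B.4 Proof of Theorem 4.4

Both constructions use a finite set $A_t$ of candidates and a penalty $H$, with costs
$$f_t(x)=\alpha\|x-v_t\|+H\cdot\mathbf 1[x\notin A_t\cup\{v_t\}].$$

**Deterministic algorithms.** Take $T+2$ orthonormal vectors. One is $x_0$, and the others are the initial candidates. Let $H=2T$.

A cycle starts with the player at a vector $e$ that is no longer a candidate. Its $j$th minimizer is $(-1)^jh_j^*e$. The cycle ends when the player chooses a candidate, which is then removed. If the player ever pays the penalty, the input stops.

Let $\Sigma$ be the sum of $s(h_j^*)$ over all rounds, where $j$ is the round's position in its cycle. Then $\Sigma\le1.27T$. Some candidate is never removed, so the offline cost is at most $\sqrt2+\alpha\Sigma$.

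A completed cycle of $n+1$ rounds costs the player at least $P_n(h^*)=c_*\sum_{j\le n+1}s(h_j^*)$. An unfinished cycle of $n\ge1$ rounds costs at least
$$P_n(h^*)-s(h_n^*)\ge c_*\sum_{j\le n}s(h_j^*),$$
because $c_*s(h_{n+1}^*)>1.4>s(h_n^*)$.

So the player either pays $2T$, or pays at least $c_*\Sigma$ with $\Sigma\ge T$. In both cases the ratio is at least $c_*T/(\sqrt2+\alpha T)$. Let $T\to\infty$.

**Randomized algorithms.** Fix an integer $K\ge2$ and let $H=2$. Take a regular simplex with unit edges, whose vertices are $x_0,v_1,\dots,v_T$ and a further set $A_0$ of $K^T$ points. Let $A_t$ be a uniformly random subset of $A_{t-1}$ of size $K^{T-t}$. The offline cost is at most $1+\alpha T$.

In each round, $x_{t-1}\notin A_t$ with probability at least $1-1/K$. On this event, the player either moves distance $1$ in round $t$, or pays a penalty in round $t-1$ or $t$. Each penalty is charged at most twice, so the expected cost is at least $(1-1/K)T$. Let $K,T\to\infty$. ∎

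### B.5 Proof of Proposition 4.5

The upper bound is the baseline of Section 4.

For the lower bound, repeat the deterministic construction with coordinates $0,\dots,T+2$. Replace the orthonormal vectors by the points $p_i=2e_i-\sum_{k\ge1}e_k$ for $1\le i\le T+2$. In a cycle starting at $p_i$, let the $j$th minimizer be $(-1)^je_0-2e_i$.

In $\ell_\infty$, distinct points $p_i$ are at distance $2$, and so are consecutive minimizers within a cycle. Each minimizer is at distance $3$ from $p_i$ and at distance $1$ from every remaining candidate.

Every cycle, finished or not, therefore costs at least twice its number of rounds. The player pays at least $2T$, while the offline cost is at most $2+\alpha T$. Let $T\to\infty$. ∎
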